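\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{thmC*}{Theorem C}
\newtheorem*{thmD*}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Zpos{\ZZ_{>0}}
\newcommand\Znn{\ZZ_{\ge0}}
\newcommand\RQ{R_{\QQ}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Power-substitution for algebraic rings}
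\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl's power-substitution property is established for every ring that is integral over $\ZZ$ and for every subring of an algebraic $\QQ$-algebra, together with all matrix rings over them.  No commutativity or finiteness is assumed.  More generally, a ring $R$ such that $R\otimes\QQ$ is algebraic is shown to have power-substitution if and only if $R/pR$ does for every prime $p$, and the same reduction is proved for stable rank at most $n$, where $n\ge2$.  Power-cancellation theorems for modules and groups follow.
\end{abstract}

\maketitle

\section{Introduction}  \label{intro}

We study \emph{power-substitution} in rings whose elements are algebraic over $\ZZ$.  This is a weak form of stable rank one, which allows a module to be cancelled from direct sums at the price of passing to a power.  Our main result is that for such rings the property is decided one prime at a time (Theorem \ref{local.global}).

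Evans proved that a module $A$ cancels from all direct sums when $\End(A)$ has stable rank one \cite[Theorem 2]{Ev}.  The ring $\ZZ$ does not have stable rank one, and cancellation fails for torsion-free abelian groups of finite rank.  To recover part of it, Goodearl \cite{Goo} introduced the following condition on a ring $R$:
\begin{itemize}
\item $R$ has (\emph{right}) \emph{power-substitution} if, whenever $ax+b=1$ in $R$, there exist $n\in\Zpos$ and $Y\in M_n(R)$ such that $aI_n+bY$ is invertible in $M_n(R)$.
\end{itemize}
He showed that if $\End(A)$ has this property, then
$$
A\oplus B\cong A\oplus C \ \implies\ B^n\cong C^n \ \text{for some}\ n\in\Zpos \,.
$$
He also proved that every subring of a finite-dimensional $\QQ$-algebra has power-substitution.  Passing to directed unions, one obtains the same conclusion for commutative subrings of algebraic $\QQ$-algebras.  The question we answer goes back to that paper: \emph{does a noncommutative algebraic $\ZZ$-algebra have power-substitution?}  Directed unions are of no help here, because a finitely generated algebraic algebra need not be finite-dimensional \cite{Gol}.

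Later work proceeded in two directions.  Guralnick \cite{Gur} extended power-cancellation to finitely generated modules over module-finite algebras with more general base rings, including Dedekind domains with torsion residue fields.  Over a base field, on the other hand, finiteness can be dropped: algebraic algebras have stable rank one, by Goodearl and Menal \cite{GM} for infinite fields and by Ara \cite{Ara} in general.  Camps and Menal proved power-cancellation for artinian modules \cite{CM1}, and they showed that power-substitution need not pass to matrix rings \cite{CM2}.

We work over $\ZZ$ without any finiteness hypothesis.  Two of our tools are old.  One is the criterion of \cite{GM}, based on a computation of Tyukavkin, which derives stable rank one from the simultaneous invertibility of $x-u$ and $1-au$.  The other is Skolem's theorem that primitive polynomials represent units in the algebraic integers; the relevance of such statements to cancellation was developed by Estes and Guralnick \cite{EG} and in \cite{Gur}.  Together these give a short proof for the rings of Theorem A.  Their matrix rings, and the rings of Theorem B, need an approximation theorem for invertible matrices, which is the main technical step of the paper.
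\medskip

All rings below are associative and unital.

\subsection{Contents}
Section \ref{prim} concerns \emph{primitively algebraic} rings, those in which each element is a root of a primitive polynomial in $\ZZ[X]$.  Rings integral over $\ZZ$ and subrings of algebraic $\QQ$-algebras are of this kind.

\begin{thmA*}
{\rm(Theorem \ref{prim.ps}, Corollary \ref{corners.ps})}
Let $R$ be a primitively algebraic ring.

{\rm(1)} $R$ has power-substitution.

{\rm(2)} For every finitely generated projective $R$-module $P$, the ring $\End_R(P)$ has power-substitution and has stable rank at most $2$.
\end{thmA*}

Section \ref{piecewise} introduces \emph{piecewise algebraic} $\QQ$-algebras, those which are sums of algebraic right ideals.  This class contains the algebraic algebras and is closed under Morita equivalence.  The approximation theorem is proved in Section \ref{approx}, and Section \ref{primes} contains the reduction to primes.

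\begin{thmB*}
{\rm(Theorem \ref{local.global})}
Let $R$ be a ring such that $R\otimes\QQ$ is algebraic, or just piecewise algebraic.  Then $R$ has power-substitution if and only if $R/pR$ has power-substitution for every prime $p$.
\end{thmB*}

This settles the question above under the weakest reading of ``algebraic'', in which each element is only required to be a root of some nonzero integer polynomial.  Every $\FF_p$-algebra is algebraic over $\ZZ$ in that sense, so some condition on the rings $R/pR$ is unavoidable.

\begin{thmC*}
{\rm(Theorem \ref{sr.local.global})}
Let $R$ be as in Theorem {\rm B}, and let $n\ge2$.  Then $\sr(R)\le n$ if and only if $\sr(R/pR)\le n$ for every prime $p$.
\end{thmC*}

Applications to modules and groups are given in Section \ref{modules}.  For torsion-free abelian groups they read as follows; the case of finite rank is due to Goodearl \cite{Goo} for (1) and to Warfield \cite[Theorem 5.9]{War} for (2).

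\begin{thmD*}
{\rm(Theorems \ref{power.cancel}, \ref{near.iso})}
Let $A$ be a torsion-free abelian group, of any rank, such that $\End(A)\otimes\QQ$ is algebraic.

{\rm(1)} If $B$ and $C$ are any groups with $A\times B\cong A\times C$, then $B^n\cong C^n$ for some $n\in\Zpos$.

{\rm(2)} If $B$ is an abelian group nearly isomorphic to $A$, then $A^n\cong B^n$ for some $n\in\Zpos$.
\end{thmD*}

\subsection{Terminology and notation}
For a ring $R$ and $m\in\Zpos$, put $R[1/m]:=R\otimes\ZZ[1/m]$ and $\RQ:=R\otimes\QQ$.  These may be zero rings, and $R$ need not embed in them.  An element of $R$ and its images in these rings and in $R/mR$ are denoted by the same letter.  Since $\RQ$ is the direct limit of the rings $R[1/m]$, an element of $R$ that is a unit in $\RQ$ is a unit in some $R[1/m]$.

A polynomial in $\ZZ[X]$ is \emph{primitive} if its coefficients generate the unit ideal.  Products of primitive polynomials are primitive.  If $g\in\ZZ[X]$ has degree $d$, we put $g^*(X):=X^dg(1/X)$, which is primitive when $g$ is.

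A row $(a_1,\dots,a_n)$ over $R$ is \emph{unimodular} if $\sum_i a_iR=R$.  The \emph{stable rank} of $R$ is at most $n$, written $\sr(R)\le n$, if for every unimodular row $(a_1,\dots,a_n,b)$ there are $y_i\in R$ such that $(a_1+by_1,\dots,a_n+by_n)$ is unimodular.  Stable rank one is equivalent to the power-substitution condition with $n=1$ \cite{Vas}.

We write $I$ for an identity matrix whose size is clear.  If a matrix $Y$ of size $n$ solves a power-substitution problem, then repeating $Y$ along the diagonal gives solutions of all sizes divisible by $n$.  Both power-substitution and the condition $\sr\le n$ pass to factor rings.

The following test for units is used several times.

\begin{lemma}  \label{unit.test}
Let $R$ be a ring and $m\in\Zpos$.

{\rm(a)} Let $J$ be a right or left ideal of $R$ that contains a power of $m$.  If $J+pR=R$ for all primes $p\mid m$, then $J=R$.

{\rm(b)} If $u\in R$ is a unit in $R[1/m]$ and in $R/pR$ for all primes $p\mid m$, then $u$ is a unit in $R$.
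\end{lemma}

\begin{proof}
(a) If $J+kR=R=J+lR$ for integers $k$ and $l$, then $R=J+k(J+lR)=J+klR$.  Hence $J+m^jR=R$ for all $j$.

(b) Both $uR$ and $Ru$ contain powers of $m$, so (a) applies to them.
\end{proof}

\section{Primitive polynomials}  \label{prim}

We begin with the rings of Theorem A.  For them, the matrix required by power-substitution is built from an integer matrix that depends only on two polynomials.

\begin{definition}  \label{def.prim}
A ring is \emph{primitively algebraic} if each of its elements is a root of a primitive polynomial in $\ZZ[X]$.  The property passes to subrings and factor rings.  If $R$ is primitively algebraic, then $\RQ$ is algebraic over $\QQ$, and $R/pR$ is algebraic over $\FF_p$ for each prime $p$.
\end{definition}

\begin{examples}  \label{ex.prim}
(1) Rings integral over $\ZZ$ are primitively algebraic.  So are subrings of algebraic $\QQ$-algebras, since each nonzero rational polynomial is a scalar multiple of a primitive one.

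(2) Let $D$ be a finitely generated, infinite-dimensional, algebraic $\QQ$-algebra.  Such algebras exist \cite{Gol}, and they can even be primitive rings \cite{BS}.  The subring generated by a finite set of algebra generators of $D$ is primitively algebraic, but it is not a directed union of subrings of finite rank.
\end{examples}

The next lemma is a form of Skolem's theorem \cite{Sko} (see also \cite{Dade}).  We include a standard proof.

\begin{lemma}  \label{skolem}
If $f\in\ZZ[X]$ is primitive, there exist $n\in\Zpos$ and $T\in M_n(\ZZ)$ such that $f(T)\in\GL_n(\ZZ)$.
\end{lemma}

\begin{proof}
Let $d:=\deg f$, and let $\Sigma\subseteq\PP^1_\ZZ$ be the closed subscheme defined by the form $V^{d+1}f(U/V)$.  This form is nonzero modulo every prime, so $\Sigma$ is finite over $\ZZ$.  The Picard group of a module-finite commutative $\ZZ$-algebra is finite, so there are arbitrarily large $n$ for which $\mathcal O(n)$ is trivial on $\Sigma$.  For large $n$, every section of $\mathcal O(n)$ on $\Sigma$ extends to $\PP^1_\ZZ$.  Thus, there is a form $H\in\ZZ[U,V]$ of some degree $n\ge1$ that vanishes at no point of $\Sigma$.

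Since $\Sigma$ contains the locus $V=0$, we have $H(1,0)=\pm1$.  Hence $h(X):=\pm H(X,1)$ is monic of degree $n$ for a suitable sign, and no maximal ideal of $\ZZ[X]$ contains both $f$ and $h$.  Write $rf+sh=1$ in $\ZZ[X]$, and let $T$ be the companion matrix of $h$.  Then $r(T)f(T)=I$.
\end{proof}

\begin{lemma}  \label{poly.units}
Let $S$ be a ring, $a\in S$, and $T\in M_n(\ZZ)$.  Let $g\in\ZZ[X]$ be a nonzero polynomial with $g(a)=0$.

{\rm(a)} If $g(T)$ is invertible in $M_n(S)$, then so is $aI-T$.

{\rm(b)} If $g^*(T)$ is invertible in $M_n(S)$, then so is $I-aT$.
\end{lemma}

\begin{proof}
Work in the commutative subring of $M_n(S)$ generated by $aI$ and $T$.  Modulo $aI-T$, we have $g(T)\equiv g(a)I=0$.  If $g=\sum_{i=0}^d g_iX^i$ has degree $d$, then modulo $I-aT$ we have
$$
g^*(T)=\sum_{i=0}^d g_iT^{d-i}\equiv\sum_{i=0}^d g_i(aT)^iT^{d-i}=g(a)T^d=0.
$$
In each case, the matrix in question is one of two commuting factors of an invertible matrix.
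\end{proof}

\begin{theorem}  \label{prim.ps}
Let $R$ be a ring and $ax+b=1$ in $R$.  Assume that $f(x)=g(a)=0$ for primitive polynomials $f$ and $g$.  Then there is $Y\in\GL_n(R)$ such that $aI+bY$ is invertible, where $n$ depends only on $f$ and $g$.  In particular, every primitively algebraic ring has power-substitution.
\end{theorem}

\begin{proof}
Apply Lemma \ref{skolem} to the primitive polynomial $fg^*$.  We obtain $T\in M_n(\ZZ)$ such that $f(T)$ and $g^*(T)$ are invertible, and so $xI-T$ and $I-aT$ are invertible by Lemma \ref{poly.units}.  Since $a(xI-T)+bI=I-aT$, the matrix $Y:=(xI-T)^{-1}$ satisfies
$$
aI+bY=(I-aT)Y\in\GL_n(R). \qedhere
$$
\end{proof}

This argument does not apply to $M_k(R)$, since nothing in our hypothesis makes matrices over $R$ algebraic.  To go further we need a version of Lemma \ref{skolem} with a congruence condition.

\begin{lemma}  \label{skolem.cong}
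Let $M\in\Zpos$, and let $S$ be a ring in which $M$ is invertible.  If $w\in S$ is a root of a primitive polynomial, there exist $n\in\Zpos$ and $Q\in M_n(\ZZ)$ such that $Q\equiv I\pmod M$ and $I+wQ$ is invertible in $M_n(S)$.
\end{lemma}

\begin{proof}
Choose a primitive polynomial $g$ with $g(-w)=0$, and write $g^*(1+MX)=c\,h(X)$ with $c\in\Zpos$ and $h$ primitive.  For a prime $p\nmid M$, the substitution $X\mapsto1+MX$ is an automorphism of $\FF_p[X]$, whence $p\nmid c$.  Thus $c$ is invertible in $S$.  Choose $T\in M_n(\ZZ)$ with $h(T)\in\GL_n(\ZZ)$, and set $Q:=I+MT$.  Then $g^*(Q)=c\,h(T)$ is invertible in $M_n(S)$, and Lemma \ref{poly.units}(b) applies with $a:=-w$.
\end{proof}

\section{Piecewise algebraic algebras}  \label{piecewise}

We now isolate the part of algebraicity that survives in matrix rings.  In this section, ``algebraic'' means algebraic over $\QQ$, and a subset of an algebra is called algebraic if all its elements are.

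\begin{definition}  \label{def.piecewise}
A $\QQ$-algebra $D$ is \emph{piecewise algebraic} if
\begin{equation}  \label{pieces}
1=c_1+\cdots+c_r
\end{equation}
for some $c_i\in D$ such that each right ideal $c_iD$ is algebraic.  Algebraic algebras satisfy this with $r=1$.
\end{definition}

\begin{lemma}  \label{piecewise.morita}
Let $D$ be a $\QQ$-algebra.

{\rm(a)} If $c\in D$ and $cD$ is algebraic, then $dcd'$ is algebraic for all $d,d'\in D$.

{\rm(b)} If $D$ is piecewise algebraic and $e\in D$ is idempotent, then $eDe$ is piecewise algebraic.

{\rm(c)} Let $e_1,\dots,e_k\in D$ be orthogonal idempotents with sum $1$.  If each $e_jDe_j$ is piecewise algebraic, then so is $D$.

{\rm(d)} If $D$ is piecewise algebraic, then so is $M_k(D)$ for all $k\in\Zpos$.
\end{lemma}

\begin{proof}
If $f(uv)=0$, then $vu\,f(vu)=v\,f(uv)\,u=0$.  Thus $uv$ is algebraic if and only if $vu$ is.  Note also that an element of a corner $eDe$ is algebraic in $eDe$ if and only if it is algebraic in $D$.

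(a) The element $cd'd$ is algebraic.

(b) With $c_i$ as in \eqref{pieces}, we have $e=\sum_i ec_ie$, and each $ec_ieDe$ is algebraic by (a).

(c) Write each $e_j$ as a sum of elements $c\in e_jDe_j$ such that $c\,e_jDe_j$ is algebraic.  For any such $c$ and any $d\in D$, the element $(cd)e_j=c(e_jde_j)$ is algebraic, and hence so is $e_j(cd)=cd$.

(d) This is a special case of (c).
\end{proof}

Say that a property of $(\lambda_1,\dots,\lambda_r)\in\QQ^r$ holds \emph{generically} if it holds for all but finitely many $\lambda_1$, then for all but finitely many $\lambda_2$, and so on, where the exceptional set for $\lambda_j$ may depend on $\lambda_1,\dots,\lambda_{j-1}$.  The conjunction of two generic properties is generic.  A generic property holds at some point of any product of $r$ infinite subsets of $\QQ$.

\begin{lemma}  \label{generic}
Let $D$ be piecewise algebraic, with $c_1,\dots,c_r$ as in \eqref{pieces}.  Let $u,b,z\in D$ with $u$ a unit, and let $\mu\in\QQ$.  Then, generically, the elements
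$$
u_j:=u+\sum_{i=1}^j(\lambda_i-\mu)\,bc_iz \qquad (0\le j\le r)
$$
are all units.
\end{lemma}

\begin{proof}
Suppose that $\lambda_1,\dots,\lambda_{j-1}$ have been chosen and that $u_{j-1}$ is a unit.  The element $w:=bc_jzu_{j-1}^{-1}$ is algebraic by Lemma \ref{piecewise.morita}(a), and $u_j=\bigl(1+(\lambda_j-\mu)w\bigr)u_{j-1}$.  If $f\ne0$ and $f(w)=0$, then $1+\tau w$ is a unit for every nonzero $\tau\in\QQ$ with $f(-1/\tau)\ne0$.  So $u_j$ is a unit for all but finitely many $\lambda_j$.
\end{proof}

For algebraic $D$, part (a) of the next proposition is contained in \cite{GM}.

\begin{proposition}  \label{rational.unit}
{\rm(a)} Every piecewise algebraic $\QQ$-algebra $D$ has stable rank one.

{\rm(b)} Let $R$ be a ring such that $\RQ$ is piecewise algebraic.  Let $a,b,y_0\in R$ with $a\RQ+b\RQ=\RQ$, and let $m\in\Zpos$.  Then there is $y\in y_0+mR$ such that $a+by$ is a unit in $\RQ$.
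\end{proposition}

\begin{proof}
(a) Given $ax+b=1$ in $D$, set $v:=x+\sum_i\lambda_ic_i(1-x)$.  Then
$$
v=1+\sum_i(\lambda_i-1)c_i(1-x) \qquad\text{and}\qquad av+b=1+\sum_i\lambda_i\,ac_i(1-x).
$$
By Lemma \ref{generic}, both elements are generically units.  For such a choice of the $\lambda_i$, the element $a+bv^{-1}=(av+b)v^{-1}$ is a unit.

(b) By (a), there is $y_1\in\RQ$ such that $u:=a+by_1$ is a unit.  Put $z:=y_1-y_0$, and take $c_i\in\RQ$ as in \eqref{pieces}.  Choose $s\in\Zpos$ and $t_i\in R$ such that $t_i=sc_iz$ in $\RQ$ for all $i$.  For $\lambda_i\in ms\ZZ$, the element $y:=y_0+\sum_i(\lambda_i/s)t_i$ lies in $y_0+mR$, and in $\RQ$ we have
$$
a+by=u+\sum_i(\lambda_i-1)\,bc_iz.
$$
Lemma \ref{generic} provides $\lambda_i\in ms\ZZ$ for which this is a unit.
\end{proof}

\section{Approximation by invertible matrices}  \label{approx}

Fix a ring $R$ with $\RQ$ piecewise algebraic, an integer $m\in\Zpos$, and an element $b\in R$.  We show that any element $1+bz$ of $R[1/m]$, once it is repeated often enough along the diagonal, is $m$-adically close to an invertible matrix $I+bZ$ over $R[1/m]$.  The plan is to treat algebraic elements $bz$ by Lemma \ref{skolem.cong}, and to approximate the general element by a product of these.

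Write $R':=R[1/m]$, let $\overline R$ be the image of $R$ in $R'$, and let $\iota:R'\to\RQ$ be the natural map.  The factorizations take place in $\RQ$, where we measure closeness by means of the subring
$$
L:=\{\,s^{-1}\iota(x)\mid x\in\overline R,\ s\in\Zpos,\ \gcd(s,m)=1\,\}.
$$

\begin{lemma}  \label{denoms}
{\rm(a)} If $\xi\in\RQ$, then $m^k\xi\in L$ for all large $k$.

{\rm(b)} If $\xi\in\RQ$ and $M$ is a power of $m$, there is $s\in\Zpos$ such that $s\equiv1\pmod M$ and $s\xi\in\iota(R')$.

{\rm(c)} Each element of $\ker\iota$ is annihilated by a positive integer prime to $m$.

{\rm(d)} If $x\in R'$ and $\iota(x)\in m^NL$, where $N\in\Znn$, then $x\in m^N\overline R$.
\end{lemma}

\begin{proof}
Write a denominator of $\xi$ as $m_0s_0$, where $m_0$ divides a power of $m$ and $s_0$ is prime to $m$.  This gives (a).  For (b), take $s$ to be a multiple of $s_0$ congruent to $1$ modulo $M$.  Part (c) holds because $\ker\iota$ is torsion and $m$ is invertible in $R'$.

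(d) There are $t\in\overline R$ and $s\in\Zpos$ prime to $m$ such that $sx-m^Nt\in\ker\iota$.  By (c), $dsx\in m^N\overline R$ for some $d$ prime to $m$.  Also, $m^jx\in m^N\overline R$ for large $j$.  Since $ds$ and $m^j$ are coprime, $x\in m^N\overline R$.
\end{proof}

\begin{definition}  \label{def.G}
Let $G$ be the set of those $\xi\in\RQ$ with the following property: for every $N\in\Znn$, there exist $n\in\Zpos$ and $Z\in M_n(R')$ such that
$$
I+bZ\in\GL_n(R') \qquad\text{and}\qquad \iota(Z)-\xi I\in m^NM_n(L).
$$
We call such a matrix $Z$ an \emph{approximant} of $\xi$ \emph{of level $N$}.  For $\xi,\eta\in\RQ$, put
$$
\xi\circ\eta:=\xi+\eta+\xi b\eta,
$$
so that $1+b(\xi\circ\eta)=(1+b\xi)(1+b\eta)$.
\end{definition}

\begin{lemma}  \label{G.closed}
{\rm(a)} If $\xi\in\RQ$ and $G$ meets $\xi+m^NL$ for every $N$, then $\xi\in G$.

{\rm(b)} $0\in G$, and $\xi\circ\eta\in G$ for all $\xi,\eta\in G$.
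\end{lemma}

\begin{proof}
(a) An approximant of level $N$ of an element of $\xi+m^NL$ is also one of $\xi$.

(b) The zero matrix is an approximant of $0$ of every level.  Now let $\xi,\eta\in G$ and $N\in\Znn$, and choose $k$ with $m^k\xi,\,m^k\eta\in L$.  Take approximants $Z$ of $\xi$ and $Z'$ of $\eta$, both of level $N+k$.  After repeating them along the diagonal, we may assume that they have the same size $n$.  For $Z'':=Z+Z'+ZbZ'$, the matrix $I+bZ''=(I+bZ)(I+bZ')$ is invertible.  Writing $\iota(Z)=\xi I+\Delta$ and $\iota(Z')=\eta I+\Delta'$, we find that
$$
\iota(Z'')-(\xi\circ\eta)I=\Delta+\Delta'+\Delta b\eta+\xi b\Delta'+\Delta b\Delta'\in m^NM_n(L). \qedhere
$$
\end{proof}

\begin{lemma}  \label{G.algebraic}
If $\xi\in\RQ$ and $b\xi$ is algebraic over $\QQ$, then $\xi\in G$.
\end{lemma}

\begin{proof}
Fix $N$, choose $k$ with $m^k\xi\in L$, and set $M:=m^{N+k}$.  By Lemma \ref{denoms}(b), there are $z_1\in R'$ and a positive integer $s_1\equiv1\pmod M$ with $\iota(z_1)=s_1\xi$.  Put $w_1:=bz_1$.  Since $\iota(w_1)$ is algebraic, $f(w_1)\in\ker\iota$ for some primitive polynomial $f$.  By Lemma \ref{denoms}(c), $d\,f(w_1)=0$ for some positive integer $d$ prime to $m$.

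We first remove the factor $d$.  Choose a positive multiple $s_2$ of $d$ with $s_2\equiv1\pmod M$, and set $z:=s_2z_1$ and $w:=bz=s_2w_1$.  Let $g$ be a primitive polynomial that is a rational multiple of $f(X/s_2)$.  Then $g(s_2X)$ is an integer polynomial and a rational multiple of the primitive polynomial $f$, so $g(s_2X)=e\,f(X)$ for some $e\in\ZZ$.  Consequently,
$$
w\,g(w)=s_2e\,w_1f(w_1)=0,
$$
and $w$ is a root of the primitive polynomial $Xg(X)$.

Lemma \ref{skolem.cong} now provides $Q\in M_n(\ZZ)$ such that $Q\equiv I\pmod M$ and $I+wQ\in\GL_n(R')$.  Set $Z:=zQ$.  Then $I+bZ=I+wQ$ is invertible, and
$$
\iota(Z)-\xi I=\xi\,(s_1s_2Q-I)\in M\xi\cdot M_n(\ZZ)\subseteq m^NM_n(L).
$$
Thus $Z$ is an approximant of $\xi$ of level $N$.
\end{proof}

\begin{theorem}  \label{approx.thm}
For every $z\in R[1/m]$ and $N\in\Znn$, there exist $n\in\Zpos$ and $W\in M_n(R)$ such that
$$
I+b\,(zI+m^NW)\in\GL_n(R[1/m]).
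$$
\end{theorem}

\begin{proof}
We claim that $G=\RQ$.  Let $\xi\in\RQ$ and $l\in\Znn$.  Take $c_1,\dots,c_r\in\RQ$ as in \eqref{pieces}, and choose $k$ with $m^kc_i\xi\in L$ for all $i$.  By Lemma \ref{generic}, there are $\lambda_i\in1+m^{k+l}\ZZ$ such that, with
$$
\xi_j:=\sum_{i=1}^j\lambda_ic_i\xi \qquad (0\le j\le r),
$$
all the elements $u_j:=1+b\xi_j$ are units.  For $1\le j\le r$, set $\eta_j:=\lambda_jc_j\xi u_{j-1}^{-1}$.  Then $b\eta_j$ is algebraic by Lemma \ref{piecewise.morita}(a), so $\eta_j\in G$ by Lemma \ref{G.algebraic}.  Moreover,
$$
\eta_j\circ\xi_{j-1}=\eta_ju_{j-1}+\xi_{j-1}=\xi_j \,.
$$
Since $\xi_0=0$, Lemma \ref{G.closed}(b) and induction yield $\xi_r\in G$.  Finally,
$$
\xi_r-\xi=\sum_{i=1}^r(\lambda_i-1)c_i\xi\in m^lL.
$$
As $l$ was arbitrary, $\xi\in G$ by Lemma \ref{G.closed}(a), which proves the claim.

Now let $Z$ be an approximant of $\iota(z)$ of level $N$.  By Lemma \ref{denoms}(d), the entries of $Z-zI$ lie in $m^N\overline R$.  Thus $Z=zI+m^NW$ for some matrix $W$ over $R$.
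\end{proof}

\section{Reduction modulo primes}  \label{primes}

Theorem \ref{approx.thm} allows us to glue a solution over $R[1/m]$ to solutions modulo the primes dividing $m$.

\begin{theorem}  \label{local.global}
Let $R$ be a ring such that $\RQ$ is piecewise algebraic.  Then $R$ has power-substitution if and only if $R/pR$ has power-substitution for every prime $p$.
\end{theorem}

\begin{proof}
The condition is necessary because power-substitution passes to factor rings.  Conversely, assume that it holds, and let $ax+b=1$ in $R$.  By Proposition \ref{rational.unit}(b), there is $y_1\in R$ such that $u:=a+by_1$ is a unit in $\RQ$.  Fix $m\in\Zpos$ such that $u$ is a unit in $R[1/m]$.

For each prime $p\mid m$, there is a square matrix $Y_p$ over $R$ such that $aI+bY_p$ is invertible modulo $p$.  We may take all the $Y_p$ of the same size $k$.  The Chinese Remainder Theorem gives $y_0\in M_k(R)$ with $y_0\equiv Y_p\pmod p$ for all $p\mid m$.  The algebra $M_k(R)_\QQ$ is piecewise algebraic by Lemma \ref{piecewise.morita}(d), and a solution for $aI_k$ and $bI_k$ over $M_k(R)$ is a solution for $a$ and $b$ over $R$.  Hence, after replacing $R$ by $M_k(R)$, we may assume that $y_0\in R$ and that $a+by_0$ is a unit in $R/pR$ for all $p\mid m$.

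Set $z:=(y_0-y_1)u^{-1}\in R[1/m]$, so that $a+by_0=(1+bz)u$ in $R[1/m]$.  By Theorem \ref{approx.thm}, there is $W\in M_n(R)$ such that $I+b(zI+mW)$ is invertible over $R[1/m]$.  Put
$$
Y:=y_0I+mWu\in M_n(R).
$$
Over $R[1/m]$, the matrix
$$
aI+bY=\bigl(I+b(zI+mW)\bigr)u
$$
is invertible.  Modulo any prime $p\mid m$, it equals $(a+by_0)I$, which is also invertible.  Lemma \ref{unit.test}(b), applied to $M_n(R)$, shows that $aI+bY\in\GL_n(R)$.
\end{proof}

The corresponding statement for stable rank needs only Proposition \ref{rational.unit}, because a second entry of the row is available to correct the first.

\begin{theorem}  \label{sr.local.global}
Let $R$ be a ring such that $\RQ$ is piecewise algebraic, and let $n\ge2$.  Then $\sr(R)\le n$ if and only if $\sr(R/pR)\le n$ for every prime $p$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof.  Suppose $\sum_{i=1}^n a_ix_i+bx=1$.  We seek $y_i\in R$ such that the elements $a_i':=a_i+by_i$ generate $R$ as a right ideal.  The existence of such $y_i$ is not affected by multiplying $(a_1,\dots,a_n)$ on the right by an invertible matrix, or by adding right multiples of $b$ to its entries.  Applying Proposition \ref{rational.unit}(b) to $a_1$ and $\sum_{i\ge2}a_ix_i+bx$, we may therefore assume that $a_1$ is a unit in $R[1/m]$ for some $m\in\Zpos$.

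By hypothesis and the Chinese Remainder Theorem, there are $y_i^0\in R$ such that the row $(a_i+by_i^0)_i$ is unimodular modulo every prime $p\mid m$.  Proposition \ref{rational.unit}(b) gives $y_1\in y_1^0+mR$ such that $a_1'$ is a unit in $\RQ$.  Then $a_1'$ is a unit in $R[1/mm']$ for some positive integer $m'$ prime to $m$.

Since $m$ is invertible modulo $m'$, the element $a_1=a_1'-by_1$ is a unit in $R/m'R$.  Thus $a_1's+bt\equiv1\pmod{m'}$ for some $s,t\in R$.  Choose $y_2\in R$ with
$$
y_2\equiv y_2^0\pmod m \qquad\text{and}\qquad y_2\equiv t(1-a_2)\pmod{m'},
$$
and put $y_i:=y_i^0$ for $i>2$.  Let $J:=\sum_i a_i'R$.  For primes $p\mid m$, we have $J+pR=R$ by the choice of the $y_i^0$.  The same holds for primes $p\mid m'$, because
$$
a_2'\equiv a_2+(1-a_1's)(1-a_2)=1-a_1's(1-a_2)\pmod{m'}.
$$
Finally, $a_1'R$ contains a power of $mm'$.  Lemma \ref{unit.test}(a) yields $J=R$.
\end{proof}

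\begin{corollary}  \label{corners.ps}
Let $S$ be a ring containing orthogonal idempotents $e_1,\dots,e_k$ with sum $1$ such that each $e_jSe_j$ is primitively algebraic.  Then for every idempotent $e\in S$, the ring $eSe$ has power-substitution, and $\sr(eSe)\le2$.

In particular, these conclusions hold for $\End_R(P)$ whenever $P$ is a finitely generated projective module over a primitively algebraic ring $R$.
\end{corollary}

\begin{proof}
The algebra $(eSe)_\QQ=eS_\QQ e$ is piecewise algebraic, by Lemma \ref{piecewise.morita}(b),(c).

Let $p$ be a prime.  The corners $e_j(S/pS)e_j$ are algebraic algebras over $\FF_p$.  They are therefore strongly $\pi$-regular, and so they have stable rank one by Ara's theorem \cite{Ara}.  A ring has stable rank one if its corners at a finite complete set of orthogonal idempotents do \cite[Theorem 1.9]{War}, and stable rank one passes to all corners \cite[Theorem 2.8]{Vas}.  Thus $eSe/p(eSe)\cong e(S/pS)e$ has stable rank one.  Now apply Theorems \ref{local.global} and \ref{sr.local.global}.

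For the last statement, take $S:=M_k(R)$.
\end{proof}

\begin{examples}  \label{sharp}
None of the following restrictions in our theorems can be removed.  In (1)--(3) we use that over a commutative ring, $\det(aI_n+bY)\equiv a^n\pmod b$.

(1) The condition on the rings $R/pR$ in Theorem \ref{local.global} is not automatic.  Let $R:=\FF_p[X_1,X_2]$, so that $\RQ=0$, and take $a:=X_1$ and $b:=1-X_1X_2$.  No positive power of $a$ is congruent to a constant modulo $b$, so $R$ does not have power-substitution.

(2) The hypothesis on $\RQ$ is needed.  First, $\FF_p[X]$ has power-substitution.  Indeed, let $ax+b=1$ there.  If $b=0$, then $a$ is a unit.  Otherwise $a^n\equiv1\pmod b$ for some $n\in\Zpos$, so $aI_n$ is a product of elementary matrices modulo $b$ by Whitehead's Lemma, and these lift.  However, $\ZZ[X]$ does not have power-substitution: for $a:=X$ and $b:=1-2X$, evaluation at $1/2$ would give $2^{-n}=\pm1$.

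By Theorem \ref{local.global}, on the other hand, every proper factor ring of $\ZZ[X]$ has power-substitution.  Some of these, such as $\ZZ[X]/(pX)$, are not primitively algebraic.

(3) The size $n$ cannot be bounded in terms of the ring alone.  In $\ZZ$, take $a:=2$ and an odd integer $b$.  Any solution of size $n$ forces $2^n\equiv\pm1\pmod b$, and so $2^n\ge|b|-1$.  Since $\ZZ/p\ZZ$ has stable rank one for all $p$, this also shows that Theorem \ref{sr.local.global} fails for $n=1$.
\end{examples}

\section{Modules and groups}  \label{modules}

We conclude with the consequences for cancellation.  Endomorphisms act on the left.  For a homomorphism $f$, we write $f^{(n)}$ for the direct product of $n$ copies of $f$.

The following lemma is Goodearl's argument from \cite{Goo}, which we recall in the generality needed here.

\begin{lemma}  \label{ps.cancel}
{\rm(a)} Let $A$ be an abelian group such that $\End(A)$ has power-substitution.  If $B$ and $C$ are groups with $A\times B\cong A\times C$, then $B^n\cong C^n$ for some $n\in\Zpos$.

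{\rm(b)} The same holds for modules $A$, $B$, $C$ over any ring.
\end{lemma}

\begin{proof}
(a) We have a group $H$ with homomorphisms $\sigma_i:A\to Z(H)$ and $\pi_i:H\to A$, for $i=1,2$, such that $\pi_i\sigma_i=1$, while $\ker\pi_1\cong B$ and $\ker\pi_2\cong C$.  In the abelian group $\Hom(A,Z(H))$, put $\kappa:=\sigma_2-\sigma_1\pi_1\sigma_2$.  Then $\pi_1\kappa=0$, and
$$
(\pi_2\sigma_1)(\pi_1\sigma_2)+\pi_2\kappa=1
$$
in $\End(A)$.  Choose $Y\in M_n(\End(A))$ such that $(\pi_2\sigma_1)I+(\pi_2\kappa)Y$ is invertible, and set
$$
\sigma:=\sigma_1^{(n)}+\kappa^{(n)}Y:A^n\to Z(H)^n.
$$
Both $\pi_1^{(n)}\sigma$ and $\pi_2^{(n)}\sigma$ are automorphisms of $A^n$.  Hence the central subgroup $\sigma(A^n)$ is a direct complement in $H^n$ for both $(\ker\pi_1)^n$ and $(\ker\pi_2)^n$.  Therefore $B^n\cong H^n/\sigma(A^n)\cong C^n$.

(b) Use the same proof, with $H$ in place of $Z(H)$.
\end{proof}

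\begin{theorem}  \label{power.cancel}
Let $A_1,\dots,A_k$ be modules over a ring $R$ such that each $\End_R(A_j)$ is primitively algebraic, and let $A$ be a direct summand of $A_1\oplus\cdots\oplus A_k$.

{\rm(a)} If $B$ and $C$ are $R$-modules with $A\oplus B\cong A\oplus C$, then $B^n\cong C^n$ for some $n\in\Zpos$.

{\rm(b)} If $R=\ZZ$, the same conclusion holds for arbitrary groups $B$ and $C$ with $A\times B\cong A\times C$.
\end{theorem}

\begin{proof}
Corollary \ref{corners.ps}, applied to $S:=\End_R(A_1\oplus\cdots\oplus A_k)$, shows that $\End_R(A)$ has power-substitution.  Now use Lemma \ref{ps.cancel}.
\end{proof}

\begin{examples}  \label{ex.modules}
(1) If $A$ is a torsion-free abelian group, then $\End(A)$ embeds in $\End(A)_\QQ$.  It is therefore primitively algebraic whenever $\End(A)_\QQ$ is algebraic, which gives Theorem D(1).

(2) Let $R$ be primitively algebraic.  The endomorphism ring of a cyclic $R$-module is a factor ring of a subring of $R$.  Hence Theorem \ref{power.cancel} applies to all direct summands of finite direct sums of cyclic $R$-modules, and in particular to all finitely generated projective $R$-modules.

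If all the rings $M_k(R)$ are primitively algebraic, the same reasoning covers every finitely generated $R$-module.  We do not know whether this extra assumption can be omitted.
\end{examples}

Two modules $A$ and $B$ are \emph{nearly isomorphic} if for every $m\in\Zpos$ there are homomorphisms $f:A\to B$ and $g:B\to A$ such that $gf=s\cdot1_A$ and $fg=s\cdot1_B$ for some positive integer $s$ prime to $m$.

\begin{theorem}  \label{near.iso}
Let $A$ and $B$ be nearly isomorphic modules over a ring $R$, and assume that $\End_R(A)_\QQ$ is piecewise algebraic.  Then $A^n\cong B^n$ for some $n\in\Zpos$.
\end{theorem}

\begin{proof}
Put $E:=\End_R(A)$.  Choose $f,f':A\to B$ and $g,g':B\to A$ such that $gf$ and $fg$ are multiplication by some $m\in\Zpos$, while $g'f'$ and $f'g'$ are multiplication by a positive integer $s$ prime to $m$.  Apply Theorem \ref{approx.thm} to $E$, with $b:=1$ and $z:=m^{-1}gf'-1$.  We obtain $W\in M_n(E)$ such that $U:=m^{-1}gf'I+mW$ is invertible over $E[1/m]$.  Set
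$$
\phi:=(f')^{(n)}+mf^{(n)}W:A^n\to B^n.
$$

Then $g^{(n)}\phi=mU$ is invertible over $E[1/m]$.  Hence there are $\theta\in M_n(E)$ and $j\in\Znn$ with $\theta g^{(n)}\phi=g^{(n)}\phi\theta=m^j$.  Composing the equation $g^{(n)}\phi\theta=m^j$ with $f^{(n)}$ on the left and $g^{(n)}$ on the right gives $m\phi\theta g^{(n)}=m^{j+1}$.  Thus the left ideal $\Hom_R(B^n,A^n)\phi$ of $\End_R(A^n)$ and the right ideal $\phi\Hom_R(B^n,A^n)$ of $\End_R(B^n)$ both contain powers of $m$.  They also contain $(g')^{(n)}\phi$ and $\phi(g')^{(n)}$, respectively, and these are congruent to $s$ modulo $m$.  By Lemma \ref{unit.test}(a), each of the two ideals contains the identity.  Therefore $\phi$ is an isomorphism.
\end{proof}

\end{document}
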